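# Normalized solutions with critical growth from the classical mountain pass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both existence theorems of Alves, Ji and Miyagaki for the equation $-\Delta u=\lambda u+f(u)$ with prescribed $L^2$ norm and critical growth. After a rescaling, the unknown $\lambda$ can be eliminated in closed form. What remains is an unconstrained functional, to which the classical mountain pass theorem applies. Its nonzero critical points automatically give solutions with the prescribed mass and with $\lambda<0$.

## 1. Introduction

Given $a>0$, we seek $(u,\lambda)\in H^1(\mathbb R^N)\times\mathbb R$ with

$$
-\Delta u=\lambda u+f(u)\quad\text{in }\mathbb R^N,\qquad \int u^2=a^2. \tag{P}
$$

Integrals without limits are over $\mathbb R^N$. We write $|\cdot|_s$ for the $L^s$ norm, $\|v\|^2=|\nabla v|_2^2+|v|_2^2$, and $F(t)=\int_0^tf$. We put $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$.

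**Theorem 1.** *Let $N\ge3$, $2+\frac4N<q<2^*$ and $f(t)=\mu|t|^{q-2}t+|t|^{2^*-2}t$. For every $a>0$ there is $\mu^*=\mu^*(a,N,q)>0$ such that, for all $\mu\ge\mu^*$, problem (P) has a weak solution with $\lambda<0$ and $u$ positive and radial.*

For $N=2$, let $f:\mathbb R\to\mathbb R$ be continuous and satisfy:

- $(f_1)$ $f(t)=o(|t|^\tau)$ as $t\to0$, for some $\tau>3$.
- $(f_2)$ As $|t|\to\infty$, $|f(t)|e^{-\alpha t^2}$ tends to $0$ if $\alpha>4\pi$, and to $\infty$ if $0<\alpha<4\pi$.
- $(f_3)$ $0<\theta F(t)\le tf(t)$ for $t\ne0$, where $\theta>4$.
- $(f_4)$ $\operatorname{sgn}(t)f(t)\ge\mu|t|^{p-1}$ for $t\neq0$, where $p>4$ and $\mu>0$.

**Theorem 2.** *Let $N=2$. There is $M>0$, depending only on $p$ and $\theta$, with the following property. If $a>0$ and $f$ satisfies $(f_1)$–$(f_4)$ with $\mu\ge\mu^*:=M/a^2$, then (P) has a weak solution with $\lambda<0$ and $u$ positive and radial.*

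These statements contain Theorems 1.1 and 1.2 of Alves, Ji and Miyagaki [1]. Their second theorem also assumes $a<1$.

### Previous results and proofs

The proof in [1] follows Jeanjean [10]. A minimax argument on the product of the $L^2$ sphere with $\mathbb R$ produces a Palais–Smale sequence that almost satisfies the Pohozaev identity. One then bounds the approximate multipliers and determines their sign. Finally one proves strong convergence, so that no mass is lost. For $N\ge3$ this step uses concentration–compactness.

For $N\ge3$ the best known result gives ground states for every $\mu>0$. It is due to Soave [13], with the remaining parameter restrictions removed by Li [11] and by Wei and Wu [15]. These proofs use the Pohozaev manifold inside the $L^2$ sphere. Chen and Tang [7] give another construction of bounded Palais–Smale sequences, based on new critical point theorems on manifolds.

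Bieganowski and Mederski [3] avoid minimax arguments by minimizing on the intersection of the Pohozaev manifold with an $L^2$ ball. One must then show that the minimizer solves the equation and has full mass. Mederski and Schino [12] extended this method to Sobolev critical growth. Chang, Liu and Yan [6] extended it to exponential critical growth, for every $a>0$ and large $\mu$. They assume that $f\in C^1$ and that $(tf(t)-2F(t))/t^4$ is monotone on each half-line, so their theorem does not contain Theorem 2.

### What is new

The contribution is the proof. In the Lagrangian

$$
\tfrac12|\nabla u|_2^2-\int F(u)+\tfrac\omega2\big(|u|_2^2-a^2\big),\qquad \omega=-\lambda>0,
$$

substitute $u(x)=\omega^{(N-2)/4}v(\sqrt\omega\,x)$. In both settings the result is concave in $\omega$, and its supremum over $\omega$ is explicit:

$$
\tfrac12\|v\|^2-\tfrac\kappa\sigma|v|_q^\sigma-\tfrac1{2^*}|v|_{2^*}^{2^*}\quad(N\ge3),
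\qquad\quad
\tfrac12\|v\|^2-a\Big(2\int F(v)\Big)^{1/2}\quad(N=2). \tag{1}
$$

The constants $\kappa$ and $\sigma$ are given in Section 3. The hypotheses $q>2+4/N$ and $\theta>4$ become the ordinary superquadraticity condition of Ambrosetti and Rabinowitz for these functionals. This removes the main steps of the earlier proofs.

- There is no constraint, no Pohozaev manifold and no augmented functional.
- Every Palais–Smale sequence is bounded, so no special sequence has to be constructed.
- The value of $\lambda$ is given by a formula, and the mass is computed from the equation. For $N\ge3$ any nonzero weak limit therefore suffices. Strong convergence, concentration–compactness and the Brezis–Lieb lemma are not needed.

The Lagrangian viewpoint comes from Hirata and Tanaka [9]; see also Cingolani, Gallo and Tanaka [8]. They keep the multiplier as a variable and develop a deformation theory in the product space. Wei and Wu [16] used the rescaling to frequency one, together with the Pohozaev identity, to turn the mass constraint into a scalar equation. To my knowledge, the functionals (1) have not been used for this problem before. The argument below the Sobolev threshold is that of Brezis and Nirenberg [4].

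Sections 2–4 prove both theorems. Section 5 is an optional complement, which recovers existence for every $\mu>0$ when $N\ge3$.

## 2. Tools

Let $X$ be the space of radial functions in $H^1(\mathbb R^N)$, with scalar product $\langle\cdot,\cdot\rangle$. Besides the Sobolev inequalities and the maximum principle, we use three classical results.

**Strauss compactness** [14]. For $N\ge2$, the embedding $X\subset L^s$ is compact when $2<s<2^*$.

**Trudinger–Moser inequality** [5, 17]. For $N=2$, the integral $\int(e^{\alpha v^2}-1)$ is finite for all $v\in H^1$ and $\alpha>0$. For each $\alpha<4\pi$ it is bounded on $\{\|v\|\le1\}$.

**Mountain pass theorem** ([2], in the form of [4, Theorem 2.2]). Let $\Phi\in C^1(X)$ with $\Phi(0)=0$. Suppose that $\Phi\ge b>0$ on a sphere $\{\|v\|=\rho\}$, and that $\Phi(w)\le0$ for some $w$ with $\|w\|>\rho$. Then there are $v_n\in X$ and $c\in\mathbb R$ with

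$$
\Phi'(v_n)\to0,\qquad \Phi(v_n)\to c,\qquad b\le c\le\max_{0\le t\le1}\Phi(tw). \tag{2}
$$

Our functionals have the form $\Phi(v)=\frac12\|v\|^2-G(v)$, where $G'(v)v\ge\sigma G(v)$ for some $\sigma>2$. In that case

$$
\big(\tfrac12-\tfrac1\sigma\big)\|v_n\|^2\le\Phi(v_n)-\tfrac1\sigma\Phi'(v_n)v_n\le c+o(1)(1+\|v_n\|),
$$

and so

$$
\limsup_n\|v_n\|^2\le\frac{2\sigma c}{\sigma-2}. \tag{3}
$$

The mass will be computed from the Pohozaev identity. We include its short proof for radial functions.

**Lemma 3.** *Let $h:\mathbb R\to[0,\infty)$ be continuous and let $H(t)=\int_0^th$. Let $v\in X\setminus\{0\}$ be such that $H(v)\in L^1$ and $\varphi\mapsto\int h(v)\varphi$ is a bounded linear form on $H^1$. Suppose that $\langle v,\varphi\rangle=\int h(v)\varphi$ for all $\varphi\in X$. Then $v$ is a positive weak solution of $-\Delta v+v=h(v)$ in $\mathbb R^N$, and*

$$
|v|_2^2=\int\Big(NH(v)-\frac{N-2}2\,h(v)v\Big). \tag{4}
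$$

*Proof.* The linear form is rotation invariant, so its Riesz representative in $H^1$ is radial and hence equals $v$. Thus $v$ is a weak solution. It is positive by the maximum principle.

As a function of $r=|x|>0$, $v$ is continuous and solves $(r^{N-1}v')'=r^{N-1}(v-h(v))$. So it is $C^2$ on $(0,\infty)$. The function $W=r^N\big(\frac12v'^2-\frac12v^2+H(v)\big)$ satisfies

$$
W'=r^{N-1}\Big(NH(v)-v^2-\frac{N-2}2\,(v'^2+v^2)\Big).
$$

Since $\int_0^\infty|W|\,dr/r<\infty$, we have $W\to0$ along some sequence $r\to0$ and along some sequence $r\to\infty$. Integration gives $|v|_2^2=N\int H(v)-\frac{N-2}2\|v\|^2$. Finally, $\|v\|^2=\int h(v)v$. ∎

## 3. Proof of Theorem 1

Define $\delta$, $\sigma$ and $\kappa>0$ by

$$
\delta=\frac N2-\frac{(N-2)q}4,\qquad \sigma=\frac q{1+\delta},\qquad \kappa^{1+\delta}=\mu\Big(\frac{qa^2}{2\delta}\Big)^{\delta}.
$$

We have $0<\delta<1$ because $2<q<2^*$. Also $q-2(1+\delta)=\frac N2\big(q-2-\frac4N\big)>0$, so $2<\sigma<2^*$. With $v_+=\max\{v,0\}$, put

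$$
\Phi(v)=\frac12\|v\|^2-\frac\kappa\sigma|v_+|_q^\sigma-\frac1{2^*}|v_+|_{2^*}^{2^*},\qquad v\in X .
$$

The map $v\mapsto\frac1\sigma|v_+|_q^\sigma$ is $C^1$ on $L^q$. Indeed, its derivative is $|v_+|_q^{\sigma-q}v_+^{q-1}$, read as $0$ when $v_+=0$, and this has dual norm $|v_+|_q^{\sigma-1}$. Hence $\Phi\in C^1(X)$.

**Step 1: every nonzero critical point gives a solution.** Let $\Phi'(v)=0$ with $v\neq0$. Testing with $v$ shows that $v_+\ne0$. Define $\omega>0$ by

$$
a^2\omega^{1+\delta}=\frac{2\delta\mu}q\,|v_+|_q^q .
$$

By the choice of $\kappa$ we have $\kappa|v_+|_q^{\sigma-q}=\mu\omega^{-\delta}$. Lemma 3 now shows that $v>0$ and

$$
-\Delta v+v=\mu\omega^{-\delta}v^{q-1}+v^{2^*-1}.
$$

The critical power cancels in (4), which leaves

$$
|v|_2^2=\frac{2\delta}q\,\mu\omega^{-\delta}|v|_q^q=a^2\omega .
$$

Set $u(x)=\omega^{(N-2)/4}v(\sqrt\omega\,x)$. Since $\frac{N+2}4-\delta=\frac{(N-2)(q-1)}4$, we obtain

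$$
-\Delta u+\omega u=\mu u^{q-1}+u^{2^*-1},\qquad |u|_2^2=\omega^{-1}|v|_2^2=a^2 .
$$

So $(u,-\omega)$ solves (P).

**Step 2: a nonzero critical point exists.** Let $S$ be the best constant in $S|v|_{2^*}^2\le|\nabla v|_2^2$. Fix $w\in X$ with $w\ge0$ and $0<\frac12\|w\|^2<\frac1NS^{N/2}$. Since $\kappa\to\infty$ as $\mu\to\infty$, there is $\mu^*$ such that, for all $\mu\ge\mu^*$,

$$
\Phi(w)\le0,\qquad \max_{0\le t\le1}\Phi(tw)<\frac1NS^{N/2}. \tag{5}
$$

Moreover $\Phi(v)\ge\frac12\|v\|^2-C\|v\|^\sigma-C\|v\|^{2^*}$. The mountain pass theorem therefore gives a sequence as in (2) with $0<c<\frac1NS^{N/2}$. It is bounded by (3).

Along a subsequence, $v_n\to v$ weakly in $X$, strongly in $L^q$, and almost everywhere. The functions $(v_n)_+^{2^*-1}$ are bounded in $L^{2N/(N+2)}$ and converge almost everywhere, so they converge weakly to $v_+^{2^*-1}$. Hence $\Phi'(v)=0$.

Suppose that $v=0$. Then $|v_n|_q\to0$. Since $\Phi'(v_n)v_n\to0$, the numbers $\|v_n\|^2$ and $|(v_n)_+|_{2^*}^{2^*}$ have a common limit $\ell$ along a subsequence. It follows that $c=\ell/N$, so $\ell>0$. The Sobolev inequality gives $S\ell^{2/2^*}\le\ell$, that is, $\ell\ge S^{N/2}$. This contradicts $c<\frac1NS^{N/2}$. Hence $v\ne0$. ∎

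## 4. Proof of Theorem 2

We seek a positive solution, so we redefine $f(t)=0$ for $t\le0$. Put

$$
E(t)=e^{5\pi t^2}-1,\qquad P(v)=\int F(v).
$$

By $(f_1)$–$(f_3)$ we can write $f(t)=t\,k(t)$, where $k$ is continuous and $0\le k\le CE$.

**Lemma 4.** *Let $B\subset X$ be any closed ball of radius $1/5$. Then $\sup_{v\in B}|E(v)|_4<\infty$. If $v_n\in B$ and $v_n\rightharpoonup v$, then $f(v_n)\to f(v)$ in $L^2$.*

*Proof.* Let $z$ be the centre of $B$. Since $|v|\le2\max\{|z|,|v-z|\}$,

$$
E(v)^4\le e^{20\pi v^2}-1\le\big(e^{80\pi z^2}-1\big)+\big(e^{80\pi(v-z)^2}-1\big).
$$

As $80\pi/25<4\pi$, the Trudinger–Moser inequality gives the first claim.

For the second, $v_n\to v$ in $L^4$ by Strauss compactness. Arguing along subsequences, we may also assume convergence almost everywhere. Write

$$
f(v_n)-f(v)=(v_n-v)\,k(v_n)+v\,\big(k(v_n)-k(v)\big).
$$

The first term tends to $0$ in $L^2$ by Hölder's inequality. The functions $(k(v_n)-k(v))^2$ are bounded in $L^2$ and tend to $0$ almost everywhere, hence weakly. Testing them against $v^2\in L^2$ shows that the second term also tends to $0$ in $L^2$. ∎

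In particular, $v\mapsto f(v)$ is continuous from $X$ to $L^2$. So $P\in C^1(X)$, with $P'(v)\varphi=\int f(v)\varphi$.

Let $B_0=\{v\in X:\|v\|\le1/5\}$. On $B_0$ the quantity $P(v)\le\int f(v)v\le C|v|_2|v|_4|E(v)|_4$ is bounded. By $(f_3)$, $P(tv)\le t^\theta P(v)$ for $0\le t\le1$. Therefore

$$
0\le P(v)\le C\|v\|^\theta\qquad(v\in B_0). \tag{6}
$$

**Step 1: the functional.** The square root in (1) is singular at $0$, so we make it linear there. Step 4 will show that this does not affect the solution. For $\varepsilon>0$ define $g\in C^1(\mathbb R)$ by

$$
g(s)=\begin{cases}s/\varepsilon,& 2s\le a^2\varepsilon^2,\\[2pt] a\sqrt{2s}-\frac12a^2\varepsilon,& 2s\ge a^2\varepsilon^2.\end{cases}
$$

For $s\ge0$ we have $g(s)\ge0$ and

$$
\frac1{g'(s)}=\max\Big\{\varepsilon,\frac{\sqrt{2s}}a\Big\},\qquad
a\sqrt{2s}-\tfrac12a^2\varepsilon\le g(s)\le2sg'(s)\le a\sqrt{2s}. \tag{7}
$$

Put $G=g\circ P$ and $\Phi(v)=\frac12\|v\|^2-G(v)$. By $(f_3)$ and (7),

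$$
G'(v)v\ge\theta P(v)\,g'(P(v))\ge\tfrac\theta2\,G(v),
$$

so (3) applies with $\sigma=\theta/2>2$. Below, the constants $b$, $\rho$ and $C$ may depend on $f$ and $a$, but never on $\varepsilon$.

**Step 2: a critical point.** Fix $w\in X$, depending only on $\theta$, with $w\ge0$ and $0<\|w\|^2<\frac{\theta-4}{25\,\theta}$. Set

$$
M=\frac{p\,\|w\|^4}{2\,|w|_p^p}.
$$

Let $\mu a^2\ge M$ and $\varepsilon\le\|w\|^2/a^2$. By $(f_4)$ we have $P(w)\ge\frac\mu p|w|_p^p$, so $a\sqrt{2P(w)}\ge\|w\|^2$. Then (7) gives $\Phi(w)\le0$.

By (6) and (7), $\Phi(v)\ge\frac12\|v\|^2-C\|v\|^{\theta/2}$ on $B_0$. Thus $\Phi\ge b>0$ on a sphere of some radius $\rho<\|w\|$. We obtain a sequence as in (2) with $b\le c\le\frac12\|w\|^2$. By (3),

$$
\limsup_n\|v_n\|^2\le\frac\theta{\theta-4}\|w\|^2<\frac1{25}.
$$

Along a subsequence, $v_n\in B_0$, $v_n\rightharpoonup v$, and the numbers $g'(P(v_n))\in(0,1/\varepsilon]$ converge. By Lemma 4, the right side of

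$$
\langle v_n,\cdot\rangle=\Phi'(v_n)+g'(P(v_n))\,P'(v_n)
$$

converges in the norm of $X^*$. Hence $v_n\to v$ in $X$. So $v\in B_0$ is a critical point of $\Phi$, and $\|v\|^2\ge2\Phi(v)\ge2b$.

**Step 3: rescaling.** Let $\omega=\max\{\varepsilon,\sqrt{2P(v)}/a\}$. By (7) and Lemma 3, $v>0$ and

$$
-\Delta v+v=\frac{f(v)}\omega,\qquad |v|_2^2=\frac{2P(v)}\omega. \tag{8}
$$

Therefore $u(x)=v(\sqrt\omega\,x)$ satisfies

$$
-\Delta u+\omega u=f(u),\qquad |u|_2^2=\frac{2P(v)}{\omega^2}.
$$

If $\omega>\varepsilon$, the last quotient equals $a^2$, and $(u,-\omega)$ solves (P).

**Step 4: $\omega>\varepsilon$ when $\varepsilon$ is small.** There is $C$ such that

$$
tf(t)\le\frac b{a^2}\,t^2+C\,F(t)^{3/4}E(t)\qquad(t\in\mathbb R). \tag{9}
$$

Indeed, by $(f_1)$ there is $t_0>0$ such that the first term suffices for $t\le t_0$. For $t\ge t_0$ we have $F(t)\ge F(t_0)>0$, and $tf(t)\le CE(t)$ by $(f_2)$.

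Suppose that $\omega=\varepsilon$. Then $2P(v)\le a^2\varepsilon^2$, and so $|v|_2^2\le a^2\varepsilon$ by (8). Test the equation in (8) with $v$, and use (9), Hölder's inequality and Lemma 4:

$$
2b\varepsilon\le\varepsilon\|v\|^2=\int f(v)v\le\frac b{a^2}|v|_2^2+C\,P(v)^{3/4}|E(v)|_4\le b\varepsilon+C\varepsilon^{3/2}.
$$

Since $b$ and $C$ do not depend on $\varepsilon$, this is impossible for small $\varepsilon$. Fixing such an $\varepsilon$ completes the proof. ∎

## 5. Complement: every $\mu>0$ when $N\ge3$

In Section 3 the size of $\mu$ was used only to find $w\ne0$ satisfying (5). We now find such a $w$ for any $\mu>0$. This recovers the existence part of the results of [11, 13, 15] for this range of $q$, with one computation for all dimensions. We do not address the ground state property proved there.

We use the test functions of [4]. Let $U(x)=c_N(1+|x|^2)^{-(N-2)/2}$ be the Aubin–Talenti extremal, normalized so that $|\nabla U|_2^2=|U|_{2^*}^{2^*}=S^{N/2}$. Put $U_\eta(x)=\eta^{-(N-2)/2}U(x/\eta)$ and $w_\eta=\chi U_\eta$. Here $\chi\in C_c^\infty$ is radial, $0\le\chi\le1$, and $\chi=1$ on the unit ball. For $0<\eta<1$ we have three estimates.

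- For $|x|\ge1$, $U_\eta+|x||\nabla U_\eta|\le C\eta^{(N-2)/2}|x|^{2-N}$. So $|\nabla w_\eta|_2^2$ and $|w_\eta|_{2^*}^{2^*}$ are both $S^{N/2}+O(\eta)$.
- Since $N\ge3$, $U^2\le C|x|^{1-N}$. So $U_\eta^2\le C\eta|x|^{1-N}$, and $|w_\eta|_2^2=O(\eta)$.
- Integrating over $|x|\le\eta$ gives $|w_\eta|_q^q\ge c_0\eta^{2\delta}$ with $c_0>0$.

Fix $T>1$ with $T^2/2<T^{2^*}/2^*$. There is $c_1>0$ such that, for $0\le t\le T$,

$$
\Phi(tw_\eta)\le S^{N/2}\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)+C\eta-c_1t^\sigma\eta^{2\delta/(1+\delta)}.
$$

The first term is at most $\frac1NS^{N/2}$. It is smaller than this by a fixed amount for $t\le\frac12$, and it is negative at $t=T$. For $t\ge\frac12$ and small $\eta$, the last term outweighs $C\eta$, because $2\delta/(1+\delta)<1$. So $w=Tw_\eta$ satisfies (5) for small $\eta$, and the conclusion of Theorem 1 holds for all $a>0$ and $\mu>0$. ∎

## References

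1. C. O. Alves, C. Ji, O. H. Miyagaki, *Normalized solutions for a Schrödinger equation with critical growth in $\mathbb R^N$*, Calc. Var. PDE 61 (2022), 18; arXiv:2102.03001.
2. A. Ambrosetti, P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.
3. B. Bieganowski, J. Mederski, *Normalized ground states of the nonlinear Schrödinger equation with at least mass critical growth*, J. Funct. Anal. 280 (2021), 108989; arXiv:2002.08344.
4. H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.
5. D. M. Cao, *Nontrivial solution of semilinear elliptic equation with critical exponent in $\mathbb R^2$*, Comm. PDE 17 (1992), 407–435.
6. X. Chang, M. Liu, D. Yan, *Normalized ground state solutions of nonlinear Schrödinger equations involving exponential critical growth*, J. Geom. Anal. 33 (2023), 83; arXiv:2208.12978.
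7. S. Chen, X. Tang, *New approaches for Schrödinger equations with prescribed mass: the Sobolev subcritical case and the Sobolev critical case with mixed dispersion*, arXiv:2210.14503.
8. S. Cingolani, M. Gallo, K. Tanaka, *A Lagrangian approach for prescribed mass solutions of cubic-quintic Schrödinger equations and $L^2$-supercritical problems*, arXiv:2602.19751.
9. J. Hirata, K. Tanaka, *Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches*, Adv. Nonlinear Stud. 19 (2019), 263–290.
10. L. Jeanjean, *Existence of solutions with prescribed norm for semilinear elliptic equations*, Nonlinear Anal. 28 (1997), 1633–1659.
11. X. Li, *Existence of normalized ground states for the Sobolev critical Schrödinger equation with combined nonlinearities*, Calc. Var. PDE 60 (2021), 169.
12. J. Mederski, J. Schino, *Least energy solutions to a cooperative system of Schrödinger equations with prescribed $L^2$-bounds: at least $L^2$-critical growth*, Calc. Var. PDE 61 (2022), 10.
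13. N. Soave, *Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case*, J. Funct. Anal. 279 (2020), 108610; arXiv:1901.02003.
14. W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.
15. J. Wei, Y. Wu, *Normalized solutions for Schrödinger equations with critical Sobolev exponent and mixed nonlinearities*, J. Funct. Anal. 283 (2022), 109574; arXiv:2102.04030.
16. J. Wei, Y. Wu, *On some nonlinear Schrödinger equations in $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023); arXiv:2112.04746.
17. J. M. do Ó, *$N$-Laplacian equations in $\mathbb R^N$ with critical growth*, Abstr. Appl. Anal. 2 (1997), 301–315.
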